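# Short proofs of the Caspers–Skalski theorems on C\*-uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caspers and Skalski proved that the dual of an irrational crossed product $SU_q(2)\rtimes\mathbb Z$ is C\*-unique but not locally finite, and that duals of $q$-deformed compact Lie groups are never C\*-unique. We give short proofs of both theorems in full generality. Neither proof classifies the representations of the algebra concerned. The first method also gives a one-paragraph proof of Ozawa's theorem that the lamplighter group is C\*-unique.

## 1. Introduction

All algebras are complex and unital. A *C\*-norm* on a \*-algebra is a submultiplicative norm with $\|x^*x\|=\|x\|^2$. For a compact quantum group $\mathbb G$, the Hopf \*-algebra $\mathrm{Pol}(\mathbb G)$ has a largest C\*-norm, the universal one [DK]. The discrete dual $\widehat{\mathbb G}$ is *C\*-unique* if there is no other C\*-norm. It is *locally finite* if every finite set of irreducible representations of $\mathbb G$ generates a fusion ring with finitely many irreducibles.

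Locally finite groups are C\*-unique, and Grigorchuk, Musat and Rørdam asked whether the converse holds [GMR, Question 6.8]. Caspers and Skalski gave the following quantum counterexample.

Fix a real $q$ with $0<|q|<1$ and an irrational $\theta$, and put $\lambda=e^{2\pi i\theta}$. Let $\mathrm{Pol}(\mathbb G_q^\theta)=\mathrm{Pol}(SU_q(2))\rtimes\mathbb Z$ be the \*-algebra generated by $\alpha,\gamma$ and a unitary $u$, subject to

$$
\begin{gathered}
\gamma^*\gamma=\gamma\gamma^*,\qquad \alpha\gamma=q\gamma\alpha,\qquad \alpha\gamma^*=q\gamma^*\alpha,\\
\alpha^*\alpha=1-\gamma^*\gamma,\qquad \alpha\alpha^*=1-q^2\gamma^*\gamma,
\end{gathered}\tag{1}
$$

$$
u^*\alpha u=\alpha,\qquad u^*\gamma u=\lambda\gamma. \tag{2}
$$

The relations (1) alone define $\mathrm{Pol}(SU_q(2))$, and its coproduct is extended by $\Delta(u)=u\otimes u$.

**Theorem A** ([CS, Theorems 4.6 and 4.7]). *The dual of $\mathbb G_q^\theta$ is C\*-unique and is not locally finite.*

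Their other main result goes in the opposite direction.

**Theorem B** ([CS, Theorems 3.1 and 3.4]). *Let $K$ be a nontrivial simply connected semisimple compact Lie group and let $0<q<1$. Then the dual of $K_q$ is not C\*-unique. The same holds for $SU_q(2)$ with $0<|q|<1$.*

### Previous proofs

The only earlier proofs of Theorems A and B that I know are those in [CS].

For Theorem A, that proof finds the spectra of $\gamma^*\gamma$ and $\gamma$ using approximate eigenvectors. It then identifies the spectral subspaces with each other through the polar decomposition of $\alpha^*$, and writes a representation as infinite matrices over the irrational rotation algebra. It concludes from the simplicity of that algebra.

For Theorem B, it uses coamenability of $K_q$, the classification of the irreducible representations of $C(K_q)$ [KS], and Neshveyev and Tuset's description of the topology of the spectrum [NT].

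For the mere existence of a C\*-unique example that is not locally finite, the simplest argument I know is Ozawa's later one for the lamplighter group, reported in [A]. Scarparo [S] adapted it to a torsion-free group. As presented in [S], the method rests on the following theorem (see [AS]): for a topologically free action of an amenable group on a compact space $X$, every nonzero closed ideal of the crossed product meets $C(X)$ nontrivially.

### What is new

The statements are known. The contribution is the proofs.

* Theorem A is reduced, by counting homogeneous components, to one inequality for the constant term of an element. That inequality is checked by compressing and averaging. The only tools are elementary spectral theory and continuous functional calculus.
* The same reduction gives Ozawa's example without amenability, C\*-crossed products or any theorem about ideals.
* Theorem B is deduced from the commutation relations of a single matrix coefficient, which we derive from the $R$-matrix. None of the three results used in [CS] is needed.

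Several ingredients are borrowed. Lemma 1 is an elementary form of the uniqueness principle for graded C\*-algebras (compare [E]), and its proof is the classical spectral radius trick for polynomial growth. The spectrum of $\gamma^*\gamma$ and the rotation relation in its spectral corners appear in [CS]. The averaging is the usual one for irrational rotations [D, Chapter VI], and the compression in Section 4 is the usual one for free actions. Removing an arc from a spectrum is the idea of [AK, Proposition 2.4] and [CS]. Relation (5) is well known; see [LS, KS].

## 2. A comparison lemma

A *grading* of a \*-algebra $\mathcal A$ by an abelian group is a decomposition $\mathcal A=\bigoplus_k\mathcal A_k$ with $\mathcal A_j\mathcal A_k\subset\mathcal A_{j+k}$ and $\mathcal A_k^*=\mathcal A_{-k}$. We write $x_k$ for the component of $x$ in $\mathcal A_k$.

**Lemma 1.** *Let $\|\cdot\|$ and $\|\cdot\|'$ be C\*-norms on a $\mathbb Z^d$-graded \*-algebra $\mathcal A$. Suppose that*

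$$\|x_0\|'\le\|x\|\qquad\text{for all }x\in\mathcal A. \tag{3}$$

*Then $\|x\|'\le\|x\|$ for all $x\in\mathcal A$.*

*Proof.* For $y\in\mathcal A$ we have $(y^*y)_0=\sum_k y_k^*y_k$. So positivity and (3) give, for each $k$,

$$(\|y_k\|')^2\le\|(y^*y)_0\|'\le\|y\|^2 .$$

Given $x$, choose an integer $r$ such that all degrees occurring in $x^*x$ lie in $[-r,r]^d$. Then $y=(x^*x)^n$ has at most $(2nr+1)^d$ nonzero components, so

$$(\|x\|')^{2n}=\|y\|'\le(2nr+1)^d\|y\|=(2nr+1)^d\|x\|^{2n}.$$

Take $2n$-th roots and let $n\to\infty$. ∎

By symmetry, if (3) holds for every pair of C\*-norms on $\mathcal A$, then they all coincide.

## 3. Proof of Theorem A

Put $\mathcal A=\mathrm{Pol}(\mathbb G_q^\theta)$ and $h=\gamma^*\gamma$. Give $\alpha,\gamma,u$ the degrees $(1,0,0)$, $(0,1,0)$, $(0,0,1)$. The relations are homogeneous, so this defines a $\mathbb Z^3$-grading. They also show that every $x\in\mathcal A$ is a linear combination of the monomials

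$$\alpha^k\gamma^m\gamma^{*n}u^l,\qquad \alpha^{*k}\gamma^m\gamma^{*n}u^l\qquad(k,m,n\ge0,\ l\in\mathbb Z).$$

Fix $x$ and such an expansion. Its terms of degree zero give $x_0=P(h)$ for a polynomial $P$. We verify (3) for two arbitrary C\*-norms.

**Step 1: the spectrum of $h$.** Let $S\subset[0,\infty)$ be the spectrum of $h$ in any C\*-completion of $\mathcal A$. The elements $\alpha^*\alpha=1-h$ and $\alpha\alpha^*=1-q^2h$ have the same spectrum away from $0$, so

$$S\cup\{1\}=q^2S\cup\{1\}.$$

The number $\max S$ is positive because $\gamma\ne0$. It is therefore not in $q^2S$, so it equals $1$. Thus $S=\{1\}\cup q^2S$. Iterating, and using that $S$ is compact, we get $S=\{0\}\cup\{1,q^2,q^4,\dots\}$. In particular,

$$\|x_0\|'=\sup\{|P(s)|:\ s=1,q^2,q^4,\dots\}.$$

It remains to show that $|P(s)|\le\|x\|$ for each such $s$.

**Step 2: compress and average.** Let $A$ be the completion for $\|\cdot\|$. Since $s$ is isolated in $S$, the spectral projection $p=1_{\{s\}}(h)$ is a nonzero element of $A$, and $hp=ph=sp$. For $k\ge1$, the relation $\alpha^kh=q^{2k}h\alpha^k$ gives $s\,p\alpha^kp=q^{2k}s\,p\alpha^kp$. Hence $p\alpha^kp=0$, and so also $p\alpha^{*k}p=0$.

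Like $h$, the projection $p$ commutes with $u$ and $\gamma$. So $U=up$ and $V=s^{-1/2}\gamma p$ are unitaries of $pAp$, with $VU=\lambda UV$. Compressing the monomials, we obtain a finite sum

$$pxp=P(s)\,p+\sum_{(j,l)\ne(0,0)}c_{jl}\,V^jU^l,\qquad c_{jl}\in\mathbb C.$$

Now $(U^aV^b)^*\,V^jU^l\,(U^aV^b)=\lambda^{aj-bl}\,V^jU^l$. Since $\lambda$ is not a root of unity, summing geometric series gives

$$\frac1{N^2}\sum_{a,b=1}^N(U^aV^b)^*\,pxp\,(U^aV^b)\longrightarrow P(s)\,p\qquad(N\to\infty).$$

Each average has norm at most $\|x\|$, so $|P(s)|\le\|x\|$. This proves (3), and Lemma 1 gives C\*-uniqueness.

Finally, the tensor powers $u^l$ of the one-dimensional representation $u$ are pairwise distinct, since they have distinct degrees. So the dual of $\mathbb G_q^\theta$ is not locally finite. ∎

## 4. The lamplighter group

This section is not needed for Theorems A and B. It shows that, if any counterexample will do, Lemma 1 supplies one at once.

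**Proposition** (Ozawa). *The group $L=\big(\bigoplus_{\mathbb Z}\mathbb Z/2\big)\rtimes\mathbb Z$, which is not locally finite, is C\*-unique.*

*Proof.* We have a grading $\mathbb C[L]=\bigoplus_k\mathcal Bt^k$. Here $\mathcal B$ is the algebra of functions on $\{0,1\}^{\mathbb Z}$ that depend on finitely many of the coordinates $e_i$, and $te_it^{-1}=e_{i+1}$. Every C\*-norm restricts to the supremum norm on $\mathcal B$, because $\mathcal B$ is a union of finite-dimensional C\*-algebras. Given $x=\sum_{|k|\le n}b_kt^k$, choose $m$ such that $b_0$ depends only on the $e_i$ with $i<m$, and put

$$p=e_m(1-e_{m+1})\cdots(1-e_{m+n}).$$

For $1\le k\le n$, the projection $p$ has the factor $1-e_{m+k}$, while $t^kpt^{-k}$ has the factor $e_{m+k}$. Hence $pt^{\pm k}p=0$, and $pxp=b_0p$. Since $b_0$ and $p$ depend on disjoint sets of coordinates, any two C\*-norms satisfy

$$\|b_0\|'=\|b_0\|_\infty=\|b_0p\|_\infty=\|pxp\|\le\|x\|.$$

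This is (3), so Lemma 1 applies. ∎

## 5. Proof of Theorem B

### A criterion for non-uniqueness

**Lemma 2.** *Let $\mathcal A$ be a $\mathbb Z$-graded \*-algebra that has a largest C\*-norm. Let $a\ne0$ be a normal element of $\mathcal A$, homogeneous of degree $m\ne0$. Suppose that $\mathcal A$ is spanned by elements $x$ such that*

$$ax=c\,xa\quad\text{and}\quad a^*x=c\,xa^*\qquad\text{for some }c=c(x)>0. \tag{4}$$

*Then $\mathcal A$ has more than one C\*-norm.*

*Proof.* Let $A$ be the completion in the largest C\*-norm. For $z\in\mathbb T$, the \*-automorphism $\sigma_z(x)=\sum_kz^kx_k$ preserves that norm, so it extends to $A$. Put

$$f(w)=\max\{0,\ 2\operatorname{Re}w-|w|\}\quad(w\in\mathbb C),\qquad b=f(a)\in A.$$

Since $\sigma_z(a)=z^ma$, the spectrum of $a$ is invariant under rotations. As $a$ is normal, the spectrum therefore contains $\|a\|>0$. So $b\ne0$.

If $x$ satisfies (4), then $g(a)x=xg(ca)$ for every polynomial $g$ in $w$ and $\bar w$, and hence for every continuous $g$. Since $f(cw)=cf(w)$, we get $bx=c\,xb$. Thus $b\mathcal A=\mathcal Ab$, and the closure $I$ of this space is a nonzero closed two-sided ideal of $A$.

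We claim that $I\cap\mathcal A=0$. The function $f$ vanishes outside the sector $|\arg w|<\pi/3$. So whenever $z^m$ is close to $-1$, we have $b\,\sigma_z(b)=f(a)f(z^ma)=0$, and therefore

$$I\,\sigma_z(I)=\overline{\mathcal Ab}\cdot\overline{\sigma_z(b)\mathcal A}=0.$$

Let $y\in I\cap\mathcal A$. Then $y^*\in I$, so the Laurent polynomial $z\mapsto y^*\sigma_z(y)=\sum_kz^k\,y^*y_k$ vanishes on an arc. It is therefore identically zero. Taking $z=1$ gives $y^*y=0$, so $y=0$.

Consequently the norm of $A/I$ restricts to a C\*-norm on $\mathcal A$. It differs from the norm of $A$, because otherwise the quotient map would be isometric by density, whereas $I\ne0$. ∎

### The case of $SU_q(2)$, $0<|q|<1$

Give $\alpha$ and $\gamma$ degree $1$, and take $a=\gamma^2$. This element is nonzero, normal and of degree $2$. By (1), every word in $\alpha,\alpha^*,\gamma,\gamma^*$ satisfies (4), with $c$ an even power of $q$. So Lemma 2 applies.

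### The case of $K_q$, $0<q<1$

We recall the definition of $\mathrm{Pol}(K_q)$, following [VY]. Let $\mathfrak g$ be the complexified Lie algebra of $K$, and let $\Lambda$ be its weight lattice, with the standard Weyl-invariant form $(\cdot,\cdot)$. By a *module* we mean a finite-dimensional unitary $U_q(\mathfrak g)$-module of type 1. It is the orthogonal sum of its weight spaces. Inner products are linear on the right.

The algebra $\mathrm{Pol}(K_q)$ is spanned by the matrix coefficients

$$C_{\zeta',\zeta}(X)=\langle\zeta',X\zeta\rangle\qquad(X\in U_q(\mathfrak g)),$$

where $\zeta',\zeta$ are weight vectors of a module. The product is $(xy)(X)=(x\otimes y)(\Delta X)$, and the involution is $x^*(X)=\overline{x(S(X)^*)}$, with $S$ the antipode.

Give $C_{\zeta',\zeta}$ the bidegree $(\operatorname{wt}\zeta',\operatorname{wt}\zeta)$. This is a $\Lambda\times\Lambda$-grading of the \*-algebra: its components are the joint eigenspaces for left and right translation by the Cartan generators, which are self-adjoint and group-like.

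We use the basic property of Drinfeld's $R$-matrix [VY, Theorem 3.108]:

> For modules $M$ and $N$ there is an operator $R$ on $M\otimes N$ such that $R\,\Delta(X)=\Delta^{\mathrm{op}}(X)\,R$ for all $X\in U_q(\mathfrak g)$, and
> $$R(v\otimes w)\in q^{(\nu,\mu)}\,v\otimes w+\sum_{\beta>0}M_{\nu+\beta}\otimes N_{\mu-\beta}\qquad(v\in M_\nu,\ w\in N_\mu).$$
> Here $\beta$ runs over the nonzero sums of positive roots.

Choose an irreducible module $M$ with highest weight $\omega\ne0$. Its lowest weight $\omega'$ is Weyl-conjugate to $\omega$. Let $\xi$ be a highest weight vector and $\eta$ a lowest weight vector, and put

$$a=C_{\eta,\xi}.$$

Then $a\ne0$, since $M$ is irreducible.

Let $x=C_{\zeta',\zeta}$ have bidegree $(\mu',\mu)$. No weight of $M$ lies above $\omega$ or below $\omega'$, so

$$R(\xi\otimes\zeta)=q^{(\omega,\mu)}\,\xi\otimes\zeta,\qquad R^*(\eta\otimes\zeta')=q^{(\omega',\mu')}\,\eta\otimes\zeta'.$$

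Apply $R\,\Delta(X)=\Delta^{\mathrm{op}}(X)\,R$ to $\xi\otimes\zeta$ and take the inner product with $\eta\otimes\zeta'$. This gives $q^{(\omega',\mu')}(ax)(X)=q^{(\omega,\mu)}(xa)(X)$, that is,

$$ax=c\,xa,\qquad c=q^{(\omega,\mu)-(\omega',\mu')}>0. \tag{5}$$

(Other standard conventions replace $q$ here by a fixed power of $q$, which does not affect the argument.)

By linearity, (5) holds for every element of bidegree $(\mu',\mu)$. Since $x^*$ has the opposite bidegree to $x$, we also have $ax^*=c^{-1}x^*a$. Taking adjoints gives $a^*x=c\,xa^*$. Thus (4) holds on a spanning set.

For $x=a$ the constant is $c=q^{(\omega,\omega)-(\omega',\omega')}=1$, so $a^*a=aa^*$.

Finally, choose a homomorphism $\ell:\Lambda\to\mathbb Z$ with $\ell(\omega)\ne0$, and assign degree $\ell(\mu)$ to the elements of bidegree $(\mu',\mu)$. In this $\mathbb Z$-grading, $a$ has nonzero degree. Lemma 2 applies, and Theorem B follows. ∎

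## References

[A] V. Alekseev, *(Non)-uniqueness of C\*-norms on group rings of amenable groups*, in: C\*-Algebras, Oberwolfach Report 37/2019.

[AK] V. Alekseev and D. Kyed, *Uniqueness questions for C\*-norms on group rings*, Pacific J. Math. 298 (2019), 257–266.

[AS] R. J. Archbold and J. S. Spielberg, *Topologically free actions and ideals in discrete C\*-dynamical systems*, Proc. Edinburgh Math. Soc. 37 (1994), 119–124.

[CS] M. Caspers and A. Skalski, *On C\*-completions of discrete quantum group rings*, Bull. Lond. Math. Soc. 51 (2019), 691–704; arXiv:1812.06343.

[D] K. R. Davidson, *C\*-Algebras by Example*, Fields Institute Monographs 6, Amer. Math. Soc., 1996.

[DK] M. S. Dijkhuizen and T. H. Koornwinder, *CQG algebras: a direct algebraic approach to compact quantum groups*, Lett. Math. Phys. 32 (1994), 315–330.

[E] R. Exel, *Amenability for Fell bundles*, J. Reine Angew. Math. 492 (1997), 41–73.

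[GMR] R. Grigorchuk, M. Musat and M. Rørdam, *Just-infinite C\*-algebras*, Comment. Math. Helv. 93 (2018), 157–201.

[KS] L. I. Korogodski and Y. S. Soibelman, *Algebras of Functions on Quantum Groups, Part I*, Math. Surveys Monogr. 56, Amer. Math. Soc., 1998.

[LS] S. Levendorskii and Y. Soibelman, *Algebras of functions on compact quantum groups, Schubert cells and quantum tori*, Comm. Math. Phys. 139 (1991), 141–170.

[NT] S. Neshveyev and L. Tuset, *Quantized algebras of functions on homogeneous spaces with Poisson stabilizers*, Comm. Math. Phys. 312 (2012), 223–250.

[S] E. Scarparo, *A torsion-free algebraically C\*-unique group*, arXiv:2003.04765 (2020).

[VY] C. Voigt and R. Yuncken, *Complex Semisimple Quantum Groups and Representation Theory*, Lecture Notes in Math. 2264, Springer, 2020.
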